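\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\boldsymbol{k}}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\divi}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Counting free summands under birational morphisms}
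\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short local proof of the theorem of Ma, Polstra, Schwede and Tucker that $F$-signature strictly increases along proper birational morphisms which are small or have non-positive discrepancies. The proof uses no projective geometry or cohomology, and it applies to $F$-finite local domains. We also recover their factor of two for small canonical and anti-canonical blowups.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kunz \cite{Kun69}, the singularities of an $F$-finite local ring $R$ of characteristic $p>0$ are detected by the failure of the modules $F^e_*R$ to be free. The $F$-signature $s(R)$ quantifies this failure: it is the limiting share of the rank of $F^e_*R$ that is taken up by free summands. The invariant goes back to K.~Smith and M.~Van den Bergh \cite{SVdB97} and to C.~Huneke and G.~Leuschke \cite{HL02}, and K.~Tucker proved that the limit exists \cite{Tuc12}.

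The purpose of this paper is to give an elementary proof of the following result of L.~Ma, T.~Polstra, K.~Schwede and K.~Tucker \cite{MPST19}.

\begin{mainthm}[Corollary~\ref{cor:strict}, Corollary~\ref{cor:double}]
Let $\pi\colon Y\to X$ be a proper birational morphism of varieties over an algebraically closed field $\kk$ of characteristic $p>0$, with $Y$ normal and $X$ strongly $F$-regular. Let $y\in\Exc(\pi)$ be a point, not necessarily closed, and put $x=\pi(y)$. Assume one of the following:
\begin{itemize}
\item[(a)] $\pi$ is small, that is, $\Exc(\pi)$ has codimension at least two in $Y$;
\item[(b)] $K_X$ is $\QQ$-Cartier, and $\coeff_E(K_Y-\pi^*K_X)\leq 0$ for each exceptional prime divisor $E$ through $y$.
\end{itemize}
Then
\[
s(\OO_{X,x})<s(\OO_{Y,y}).
\]
If moreover $\OO_{X,x}$ is not Gorenstein, and $\pi$ is small and is the blowup of $\OO_X(K_X)$ or of $\OO_X(-K_X)$, then
\[
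2\,s(\OO_{X,x})\leq s(\OO_{Y,y}).
\]
\end{mainthm}

The strict inequality is the substantial part of the theorem. Its proof in \cite{MPST19} is modeled on an argument of Y.~Liu and C.~Xu for normalized volume \cite{LX19}. One compactifies $X$ and $Y$, compares spaces of sections using Fujita vanishing, and shows that a certain $H^1$ has maximal order of growth. The last step rests either on T.~Murayama's cohomological criterion for ampleness \cite{Mur21} or on alterations and asymptotic test ideals.

We work instead with the two local rings $R=\OO_{X,x}\subsetneq S=\OO_{Y,y}$. As in \cite{MPST19}, the hypotheses ensure that every map $F^e_*R\to R$ extends to $S$. Write $a_e(R)$ for the free rank of $F^e_*R$, and set $\varepsilon_e=a_e(S)-a_e(R)$. We prove two facts, each by linear algebra:
\[
\varepsilon_c\geq 1\ \text{ for some } c,
\qquad\text{and}\qquad
\varepsilon_{e+c}\geq a_e(R)\,\varepsilon_c\ \text{ for all } e,c.
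\]
The first comes from any single element of $S\setminus R$. The second comes from pushing a direct sum decomposition forward by Frobenius. Together they give $s(S)\geq(1+p^{-c\dim X})\,s(R)$. Besides the existence and positivity of $F$-signature and duality for Frobenius, the only substantive input is Chevalley's lemma, applied in the completion of $R$. The argument is not restricted to varieties; see Theorem~\ref{thm:strict}.

The closest precedent for this method is the work of T.~Polstra and I.~Smirnov on localization. They showed that a summand of one $F^c_*R$ recurs with positive density in $F^e_*R$, and deduced that a strongly $F$-regular local ring satisfies $s(R)=s(R_P)$ only if $a_e(R)=a_e(R_P)$ for all $e$ \cite[Lemma~3.3, Theorem~3.5]{PS21}; compare \cite[Proposition~3.3.1]{SVdB97}. Our second fact adapts their idea to birational extensions, where $F^e_*S$ need not be a base change of $F^e_*R$. What we add is this adaptation, together with the construction of the first extra summand in Lemma~\ref{lem:one}. For birational transformation rules of a different kind, concerning the $F$-signature of divisors on projective varieties, see S.~Lee and S.~Pande \cite{LP26}.

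The factor of two already has a short proof in \cite[Section~3]{MPST19}, which counts canonical summands as in A.~Sannai's work \cite{San15}. Section~\ref{sec:canonical} is a self-contained rearrangement of that proof, and we claim no new idea there. Section~\ref{sec:general}, which is independent of it, proves the strict inequality. Section~\ref{sec:examples} contains two examples.

\section{Preliminaries}
\label{sec:prelim}

Rings are Noetherian, of characteristic $p>0$, and $F$-finite. For a module $M$, we write $F^e_*M$ for its restriction of scalars along the $e$th iterate of Frobenius, and $F^e_*u$ for the element corresponding to $u\in M$.

Let $(R,\m,\kappa)$ be a local domain with fraction field $L$. For a finitely generated $R$-module $M$, put
\[
M^\circ=\{u\in M \mid \phi(u)\in\m \text{ for all } \phi\in\Hom_R(M,R)\}.
\]
Write $M=R^{\oplus a}\oplus M'$, where $M'$ has no nonzero free summand. No map $M'\to R$ has a unit in its image, so
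\begin{equation}\label{eq:circ}
M^\circ=\m^{\oplus a}\oplus M' \qquad\text{and}\qquad M/M^\circ\cong\kappa^{\oplus a}.
\end{equation}
Hence $a$ depends only on $M$. It is the \emph{free rank} $\frk_R(M)$. Since $(-)^\circ$ commutes with finite direct sums, \emph{free rank is additive on direct sums}. We set $a_e(R)=\frk_R(F^e_*R)$.

\begin{definition}[\cite{HL02}]
Let $r=[L:L^p]$, so that $F^e_*R$ has rank $r^e$. The \emph{$F$-signature} of $R$ is
\[
s(R)=\lim_{e\to\infty}\frac{a_e(R)}{r^e}.
\]
\end{definition}

The limit exists by \cite{Tuc12}. The number $r$ depends only on $L$, and it equals $p^n$ when $L$ is the function field of an $n$-dimensional variety over $\kk$.

The \emph{Frobenius degeneracy ideals} $I_e=I_e(R)$ of \cite{AE05} are defined by $F^e_*I_e=(F^e_*R)^\circ$. They contain $\m^{[p^e]}$. The ring $R$ is \emph{strongly $F$-regular} if $\bigcap_{e\geq1} I_e=0$. In that case $R$ is normal and Cohen--Macaulay \cite{HH89}, the completion $\widehat R$ is strongly $F$-regular (see \cite{Abe01} or \cite[Chapter~3]{MP}), and $s(R)>0$ \cite{AL03}.

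The next lemma is a standard use of Chevalley's lemma; compare \cite[proof of Theorem~3.1]{Pol22}.

\begin{lemma}\label{lem:chevalley}
Let $(R,\m)$ be a strongly $F$-regular local ring, $J\subseteq R$ an ideal, and $f\in R\setminus J$. Then $f\notin J+I_e$ for some $e\geq 1$.
\end{lemma}

\begin{proof}
By Krull's intersection theorem, $f\notin J+\m^\ell$ for some $\ell$. The ideals $I_e(\widehat R)$ have zero intersection. They also descend: if $\phi(F^e_*z)=1$ and $\sigma$ is a Frobenius splitting, then $\sigma\circ F_*\phi$ sends $F^{e+1}_*z$ to $1$. Chevalley's lemma \cite[Lemma~7]{Che43} says that, in a complete local ring, a descending chain of ideals with zero intersection is eventually contained in any given power of the maximal ideal. Thus $I_e(\widehat R)\subseteq\m^\ell\widehat R$ for some $e$. Since $\Hom_R(F^e_*R,R)$ commutes with completion, we get $I_e(R)\subseteq I_e(\widehat R)\cap R\subseteq\m^\ell$.
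\end{proof}

An $R$-linear map $\phi\colon F^e_*R\to R$ localizes to an $L$-linear map $F^e_*L\to L$, which we also call $\phi$. Given a ring $R\subseteq S\subseteq L$, we say that $\phi$ \emph{extends to $S$} if $\phi(F^e_*S)\subseteq S$. The following fact is well known (see \cite[Section~7.2]{BS13} and \cite[Section~2]{MPST19}). We include its proof.

\begin{lemma}\label{lem:extend}
Under hypothesis \textup{(a)} or \textup{(b)} of the Main Theorem, every map $F^e_*\OO_{X,x}\to\OO_{X,x}$ that is $\OO_{X,x}$-linear extends to $\OO_{Y,y}$.
\end{lemma}

\begin{proof}
Let $L$ be the common function field, and take $K_X$ and $K_Y$ to be the divisors of one rational top form. This form identifies the $e$th iterate of the Cartier operator with a nonzero $L$-linear map $\Phi\colon F^e_*L\to L$. We use duality for Frobenius in the following form \cite[Section~4]{BS13}. Every nonzero $L$-linear map $\phi\colon F^e_*L\to L$ is given by $F^e_*z\mapsto\Phi(F^e_*(hz))$ for some $h\in L^\times$. For $V=X$ or $Y$ and $v\in V$, it sends $F^e_*\OO_{V,v}$ into $\OO_{V,v}$ if and only if
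\[
D_V=\divi_V(h)+(1-p^e)K_V
\]
is effective near $v$.

So assume that $D_X$ is effective near $x$, and let $E\subseteq Y$ be a prime divisor through $y$. If $E$ is not exceptional, then $\coeff_E D_Y=\coeff_{\pi(E)}D_X\geq0$. If $E$ is exceptional, then we are in case (b), and
\[
\coeff_E D_Y=\coeff_E(\pi^*D_X)+(1-p^e)\coeff_E(K_Y-\pi^*K_X)\geq 0.
\]
Hence $D_Y$ is effective near $y$.
\end{proof}

\section{Small canonical and anti-canonical blowups}
\label{sec:canonical}

We treat the factor of two first. It requires the following easy case of \cite[Theorem~4.11]{Tuc12}.

\begin{lemma}\label{lem:ideal}
If $J$ is a nonzero ideal of a local domain $(R,\m,\kappa)$, then
\[
\liminf_{e\to\infty}\frac{\frk_R(F^e_*J)}{r^e}\geq s(R).
\]
\end{lemma}

\begin{proof}
Maps on $F^e_*R$ restrict to $F^e_*J$, so $(F^e_*J)^\circ\subseteq F^e_*I_e$. The image of $F^e_*J$ in $F^e_*(R/I_e)\cong\kappa^{\oplus a_e(R)}$ therefore has dimension at most $\frk_R(F^e_*J)$. Consequently
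\[
a_e(R)-\frk_R(F^e_*J)\leq\dim_\kappa F^e_*\big(R/(J+I_e)\big)\leq[\kappa:\kappa^{p^e}]\cdot\lambda\big(R/(J+\m^{[p^e]})\big),
\]
where $\lambda$ denotes length. Let $d=\dim R$. If $\m$ has $\mu$ generators, then $\m^{\mu p^e}\subseteq\m^{[p^e]}$. As $\dim R/J<d$, the length above is $O(p^{e(d-1)})$. On the other hand, $r^e=[\kappa:\kappa^{p^e}]\,p^{ed}$ by \cite[Proposition~2.3]{Kun76}. Now divide by $r^e$.
\end{proof}

Let $R\subseteq S$ be normal local domains with the same fraction field $L$. Call the inclusion \emph{small} if $S_Q=R_{Q\cap R}$ for every height one prime $Q$ of $S$. In this case each finitely generated torsion-free $R$-module $M$ determines an $S$-module
\[
\widetilde M=\bigcap_{\operatorname{ht}Q=1}M_{Q\cap R}\ \subseteq\ M\otimes_RL.
\]
We have $\widetilde R=S$ by normality. The construction respects isomorphisms, and it commutes with finite direct sums and with $F^e_*$, because localization and intersection do.

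\begin{theorem}[{cf.\ \cite[Section~3]{MPST19}}]\label{thm:double}
Let $R\subseteq S$ be a small inclusion. Suppose that $R$ is strongly $F$-regular and not Gorenstein, and that its canonical module $\omega$ satisfies $\widetilde\omega\cong S$. Then $s(S)\geq 2s(R)$.
\end{theorem}

\begin{proof}
Put $a=a_e(R)$ and $b=\frk_R(F^e_*\omega)$. Since $R^{\oplus a}$ is a summand of $F^e_*R$, the module $\omega^{\oplus a}$ is a summand of $\Hom_R(F^e_*R,\omega)\cong F^e_*\omega$. Now $\omega$ is torsion-free of rank one and is not free, so $\frk_R(\omega)=0$. By additivity, the complement of $\omega^{\oplus a}$ has free rank $b$, and so
\[
F^e_*\omega\cong\omega^{\oplus a}\oplus R^{\oplus b}\oplus M
\]
for some $M$. Applying $\widetilde{(-)}$ gives $F^e_*S\cong S^{\oplus(a+b)}\oplus\widetilde M$. Thus $a_e(S)\geq a_e(R)+\frk_R(F^e_*\omega)$. As $\omega$ is isomorphic to a nonzero ideal, the theorem follows from Lemma~\ref{lem:ideal}.
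\end{proof}

\begin{corollary}\label{cor:double}
The inequality $2\,s(\OO_{X,x})\leq s(\OO_{Y,y})$ of the Main Theorem holds.
\end{corollary}

\begin{proof}
Since $\pi$ is small, so is the inclusion $\OO_{X,x}\subseteq\OO_{Y,y}$. For $\omega=\OO_X(K_X)_x$ we have $\widetilde\omega=\OO_Y(K_Y)_y$. If $\pi$ is the blowup of $\OO_X(\pm K_X)$, then the fractional ideal $\OO_X(\pm K_X)\cdot\OO_Y$ is invertible. It agrees with $\OO_Y(\pm K_Y)$ in codimension one, and hence everywhere, because $Y$ is normal. For either sign $K_Y$ is therefore Cartier, and Theorem~\ref{thm:double} applies.
\end{proof}

\section{Strict growth under birational extensions}
\label{sec:general}

In this section $(R,\m,\kappa)\subseteq(S,\n)$ are local domains with the same fraction field $L$, and $\m\subseteq\n$. We assume that
\begin{equation}\label{eq:ext}
\text{for all $e\geq1$, every $\phi\in\Hom_R(F^e_*R,R)$ extends to $S$.}
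\end{equation}

Fix $e\geq 1$, put $a=a_e(R)$, and choose a decomposition
\begin{equation}\label{eq:R}
F^e_*R=Ru_1\oplus\dots\oplus Ru_a\oplus M
\end{equation}
with each $Ru_i\cong R$. Let $\phi_1,\dots,\phi_a\colon F^e_*R\to R$ be the coordinate maps. They extend to $S$, and they still satisfy $\phi_i(u_j)=\delta_{ij}$. If $N$ denotes their common kernel on $F^e_*S$, it follows that
\begin{equation}\label{eq:S}
F^e_*S=Su_1\oplus\dots\oplus Su_a\oplus N,\qquad M\subseteq N.
\end{equation}
In particular,
\[
\varepsilon_e:=a_e(S)-a_e(R)=\frk_S(N)\geq0.
\]
Our first lemma finds one free summand in $N$, and the second multiplies it.

\begin{lemma}\label{lem:one}
Suppose that $f,g\in R$ satisfy $g\neq0$, $f/g\in S$, and $f\notin gR+I_e(R)$. Then $\varepsilon_e\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:circ}, the maps $\phi_1,\dots,\phi_a$ identify $F^e_*(R/I_e(R))$ with $\kappa^{\oplus a}$. The image of $F^e_*(gR)$ is a subspace which does not contain the image of $F^e_*f$. Choose a linear form on $\kappa^{\oplus a}$ that vanishes on this subspace but not on the image of $F^e_*f$. Lifting its coefficients to $R$ gives an $R$-linear combination $\phi$ of the $\phi_i$ with
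\[
\phi(F^e_*(gR))\subseteq\m\qquad\text{and}\qquad\phi(F^e_*f)\notin\m.
\]
Define $\psi(F^e_*z)=\phi(F^e_*(gz))$ for $z\in L$. Then $\psi(F^e_*R)\subseteq\m$, and $\psi(F^e_*S)\subseteq S$ by \eqref{eq:ext}. Each $u_i$ lies in $F^e_*R$, so $\psi$ maps $Su_1\oplus\dots\oplus Su_a$ into $\n$. However, $\psi(F^e_*(f/g))=\phi(F^e_*f)$ is a unit. By \eqref{eq:S}, the map $\psi\colon N\to S$ must be surjective, and so $N$ has a free summand.
\end{proof}

\begin{lemma}\label{lem:many}
For all $e,c\geq1$ we have $\varepsilon_{e+c}\geq a_e(R)\,\varepsilon_c$.
\end{lemma}

\begin{proof}
Apply $F^c_*$ to \eqref{eq:R} and \eqref{eq:S} and take free ranks. This gives
\begin{align*}
a_{e+c}(R)&=a\cdot a_c(R)+\frk_R(F^c_*M),\\
a_{e+c}(S)&=a\cdot a_c(S)+\frk_S(F^c_*N).
\end{align*}
It remains to show that $\frk_S(F^c_*N)$ is at least $b:=\frk_R(F^c_*M)$. Choose $v_1,\dots,v_b\in F^c_*M$ and $R$-linear maps $\psi_1,\dots,\psi_b\colon F^c_*M\to R$ with $\psi_i(v_j)=\delta_{ij}$. As $F^c_*M$ is a summand of $F^{e+c}_*R$, each $\psi_i$ is the restriction of a map $F^{e+c}_*R\to R$. By \eqref{eq:ext}, that map extends to $F^{e+c}_*S\to S$. Restricting to $F^c_*N\supseteq F^c_*M$, we obtain $S$-linear maps $\psi_i\colon F^c_*N\to S$ with $\psi_i(v_j)=\delta_{ij}$. They split off $S^{\oplus b}$.
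\end{proof}

\begin{theorem}\label{thm:strict}
Let $R\subsetneq S$ be a local inclusion of $F$-finite local domains with the same fraction field $L$, and let $r=[L:L^p]$. Suppose that $R$ is strongly $F$-regular and that \eqref{eq:ext} holds. Then there is an integer $c\geq1$ such that
\[
s(S)\geq(1+r^{-c})\,s(R)>s(R).
\]
\end{theorem}

\begin{proof}
Pick an element of $S\setminus R$ and write it as $f/g$ with $f,g\in R$. Then $f\notin gR$, so Lemma~\ref{lem:chevalley} provides $c$ with $f\notin gR+I_c(R)$. Lemma~\ref{lem:one} gives $\varepsilon_c\geq1$. By Lemma~\ref{lem:many},
\[
a_{e+c}(S)\geq a_{e+c}(R)+a_e(R)\qquad\text{for all } e\geq1.
\]
Dividing by $r^{e+c}$ and letting $e\to\infty$ yields $s(S)\geq s(R)+r^{-c}s(R)$. Finally, $s(R)>0$ because $R$ is strongly $F$-regular.
\end{proof}

\begin{corollary}\label{cor:strict}
The inequality $s(\OO_{X,x})<s(\OO_{Y,y})$ of the Main Theorem holds.
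\end{corollary}

\begin{proof}
The inclusion $\OO_{X,x}\subseteq\OO_{Y,y}$ is local, and it satisfies \eqref{eq:ext} by Lemma~\ref{lem:extend}. If it were an equality, then $\pi$ would map a neighborhood of $y$ isomorphically onto a neighborhood of $x$, contrary to $y\in\Exc(\pi)$. So Theorem~\ref{thm:strict} applies.
\end{proof}

Corollaries~\ref{cor:double} and~\ref{cor:strict} together prove the Main Theorem.

\section{Examples from crepant blowups of surfaces}
\label{sec:examples}

In the first example the extra summand of Lemma~\ref{lem:one} can be written down.

\begin{example}
Let $R$ be the local ring of $\kk[u,uv,uv^2]$ at the vertex, and let $S=\kk[u,v]_{(u,v)}$. This is a local ring on the crepant resolution of the quadric cone, and $v\in S\setminus R$. The elements $F_*(u^iv^j)$ with $0\leq i,j<p$ form a basis of $F_*S$. Let $\psi$ be the coordinate map of $F_*v$. It sends $F_*(u^{pi}v^{pj+1})$ to $u^iv^j$ and kills all other monomials. If $u^{pi}v^{pj+1}\in R$, then $pj+1\leq 2pi$, so $j<2i$ and $u^iv^j\in\m$. Thus $\psi(F_*R)\subseteq\m$ while $\psi(F_*v)=1$. As in the proof of Lemma~\ref{lem:one}, it follows that $\varepsilon_1\geq1$.
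\end{example}

The second shows that the factor $1+r^{-c}$ cannot be replaced by an absolute constant greater than $1$.

\begin{example}\label{ex:An}
For $m\geq4$, the singularity $uv=w^m$ has $F$-signature $1/m$; see \cite{HL02}. The blowup of the origin is normal and crepant, and one of its charts is $uv=w^{m-2}$. At the singular point of that chart, the $F$-signature has grown by the factor $m/(m-2)$, which tends to $1$ as $m\to\infty$.
\end{example}

\section{Further questions}

The gap in Theorem~\ref{thm:strict} depends on $p$ and on the exponent $c$ supplied by Lemma~\ref{lem:chevalley}. In Example~\ref{ex:An}, by contrast, the true gap depends only on the $F$-signature downstairs. Our argument does not decide the following.

\begin{question}
Given $n$ and $s_0>0$, is there a constant $\gamma>0$, independent of $p$, such that $s(\OO_{Y,y})\geq s(\OO_{X,x})+\gamma$ in the setting of the Main Theorem whenever $\dim X=n$ and $s(\OO_{X,x})\geq s_0$?
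\end{question}

\end{document}
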